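\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\rvol}{\mathrm{Vol}_R}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\mc}{\mathcal}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}

\title{The renormalized volume and the constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillarmou, Moroianu and Schlenker proved that, for asymptotically hyperbolic
Einstein manifolds with boundary of even dimension $n$, the gradient of the
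renormalized volume is a divergence-free tensor with trace $v_n/2$. They deduced
that Poincar\'e-Einstein ends are cotangent vectors to the space of conformal
structures, and that Einstein fillings form a Lagrangian submanifold. We give a
short proof, which evaluates one boundary integral in three ways and uses no
existence theorem for Einstein metrics. We also prove their positivity theorem
for the Hessian at Fuchsian-Einstein metrics without special functions, and with
an explicit constant.
\end{abstract}
\maketitle

\section{Introduction}

The volume of a convex co-compact hyperbolic $3$-manifold is infinite, but it has
a finite part once a metric is chosen on the conformal boundary. This renormalized
volume is a generating function for the relation between the Dirichlet and Neumann
data of the hyperbolic metric. Guillarmou, Moroianu and Schlenker \cite{GMS}
extended this picture to Einstein manifolds of any odd dimension. The purpose of
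this paper is to simplify the proof of their result.

\subsection{Dimension $n+1=3$}
A hyperbolic end has the form $x^{-2}(dx^2+h_0+x^2h_2+\frac14x^4h_2^2)$. If $h_0$
is hyperbolic, the trace-free part $h_2^\circ$ is divergence-free, so it is a
cotangent vector to Teichm\"uller space. Krasnov and Schlenker \cite{KS} showed
that the differential of the renormalized volume is $-\frac14h_2^\circ$, which
implies McMullen's quasifuchsian reciprocity \cite{McM}. In this dimension all the
terms are explicit.

\subsection{Dimension $n+1$ odd}
Let $N$ be a closed manifold of even dimension $n$. We consider metrics on
$(0,\eps)_x\times N$ of the form
\begin{equation}\label{end}
g=\frac{dx^2+h_x}{x^2},\qquad
h_x=h_0+x^2h_2+\dots+x^{n-2}h_{n-2}+kx^n\log x+x^nh_n+o(x^n),
\end{equation}
with $h_x$ polyhomogeneous. Such a metric is a \emph{Poincar\'e-Einstein end} if
$\Ric_g+ng=O(x^\infty)$, and two ends which agree modulo $O(x^\infty)$ are
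identified. An \emph{asymptotically hyperbolic Einstein} (AHE) manifold is the
interior $M$ of a compact manifold with boundary $N$, with a metric which satisfies
$\Ric_g=-ng$ and has the form \eqref{end} near $N$. Each metric $h_0$ in its
conformal infinity determines the function $x$. We set
\[
\rvol(g;h_0)=\FP_{\eps\to0}\Vol_g\{x>\eps\}=\FP_{z=0}\int_Mx^z\dvol_g,
\]
where $\FP$ is the finite part, and we write
\[
\dvol_{h_x}=v(x)\dvol_{h_0},\qquad v(x)=v_0+v_2x^2+\dots+v_nx^n+o(x^n).
\]
An end is determined by the pair $(h_0,h_n)$. This pair is subject to constraints
$\Tr h_n=T_n$ and $\delta h_n=D_n$, whose right-hand sides are formally determined
by $h_0$ through a recursion (see Section \ref{secends}).

The central result of \cite{GMS} consists of the next two theorems. They are
Theorems 1.2--1.4, Theorem 5.3 and Corollary 5.4 there. We denote by
$(\cdot,\cdot)$ the $L^2$ product of $h_0$, and by a dot the derivative at $s=0$.

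\begin{theo}\label{main}
There is a symmetric $2$-tensor $F_n$, formally determined by $h_0$ and of order
$n$, such that for every metric $h_0$
\begin{equation}\label{Fn}
\Tr F_n=-T_n-2v_n,\qquad \delta F_n=-D_n .
\end{equation}
The tensor $G_n:=-\frac14(h_n+F_n)$ has the following properties.
\begin{enumerate}
\item \textbf{Trace and divergence}: On every Poincar\'e-Einstein end,
$\Tr G_n=\frac12v_n$ and $\delta G_n=0$.
\item \textbf{First variation}: For every $C^1$ family $(g^s,h_0^s)$ of AHE
metrics and boundary metrics,
\[\pl_s\rvol(g^s;h_0^s)|_{s=0}=(G_n,\dot h_0).\]
\end{enumerate}
\end{theo}

Let $\mc T(N)$ be the space of metrics modulo conformal changes and isotopies. As
in \cite{GMS}, assume that an open set $\mc U\subset\mc T(N)$ is parametrized by a
smooth submanifold $\mc S_0$ of metrics satisfying
\begin{equation}\label{slice}
v_n(h_0)=\int_Nv_n(h_0)\dvol_{h_0}.
\end{equation}
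One may instead impose \eqref{slice} on each component of $N$. The cotangent bundle
$T^*_{\mc U}\mc T(N)$ is then the space of pairs $(h_0,q)$, with $h_0\in\mc S_0$
and $q$ trace-free and divergence-free. Its symplectic form is the differential of
the Liouville form $(q,\dot h_0)$. A submanifold is called Lagrangian if it is
isotropic and projects diffeomorphically onto the base.

\begin{theo}\label{lagr}
Let $G_n^\circ$ be the trace-free part of $G_n$.
\begin{enumerate}\setcounter{enumi}{2}
\item \textbf{Ends and covectors}: The map $(h_0,h_n)\mapsto(h_0,G_n^\circ)$ is a
bijection from the Poincar\'e-Einstein ends with $h_0\in\mc S_0$ onto
$T^*_{\mc U}\mc T(N)$.
\item \textbf{Lagrangian property}: Let $\Phi(h_0)$ be an AHE metric on $M$ with
conformal infinity $[h_0]$, depending smoothly on $h_0\in\mc S_0$. The pairs
$(h_0,G_n^\circ)$ of these metrics form a Lagrangian submanifold. It is the graph
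of the differential of $h_0\mapsto\rvol(\Phi(h_0);h_0)$.
\item \textbf{Reciprocity}: If moreover $N=N_+\sqcup N_-$ and
$\mc S_0=\mc S_0^+\times\mc S_0^-$, the maps
$\dot h_0^-\mapsto dG_n^{\circ+}(\dot h_0^-)$ and
$\dot h_0^+\mapsto dG_n^{\circ-}(\dot h_0^+)$ are adjoint.
\end{enumerate}
\end{theo}

The proof in \cite{GMS} first obtains (2), by expanding each term of the Schl\"afli
formula of \cite{RS}. It then derives (1) for ends of AHE manifolds, using the
Polyakov formula. To reach all ends, which is needed for (3), it applies the
Graham--Lee existence theorem \cite{GL} near the round sphere and continues
analytically in the metric.

We work instead with a single linear form $\theta$, defined on the deformations of
an end which need not have any filling. It is the finite part of the integral of the
Brown--York tensor \cite{BY} against the deformation. Its leading terms define
$G_n$. Its values on Lie derivatives are given by the two constraint equations, and
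this proves \eqref{Fn} and (1) at once. On a filling it equals the variation of the
volume, by the divergence theorem. The only result that we quote for Theorems
\ref{main} and \ref{lagr} is the formal expansion of Fefferman and Graham.

These ingredients have earlier sources. The boundary integral for the variation of
the volume comes from \cite{RS,An}; Graham and Hirachi \cite{GH} used its logarithmic
term on approximate ends. The vector fields \eqref{Y} are those of \cite{ISTY,Gr2}.
In physics, identities like (1) are known as the Ward identities of the holographic
stress tensor \cite{HSS}. The closest earlier work is that of Papadimitriou and
Skenderis \cite{PS1,PS2}, who relate them to the constraint equations and to the
same vector fields. They treat the action renormalized by covariant counterterms,
which they construct by expanding in eigenfunctions of a dilatation operator. No
such construction is needed here.

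For completeness we also prove the two remaining theorems of the introduction of
\cite{GMS}. The first concerns one conformal class. The components of $N$ contribute
separately, so we state it for $N$ connected. Its proof follows the ideas of
\cite{Gr1,Gr2,CFG,GMS}, and we claim no novelty for it.

\begin{theo}\label{conf}
Let $(M,g)$ be AHE, with conformal infinity $[h_0]$.
\begin{enumerate}\setcounter{enumi}{5}
\item \textbf{Polyakov formula}: For $\omega_0\in C^\infty(N)$,
\[\rvol(g;e^{2\omega_0}h_0)-\rvol(g;h_0)
=\int_N\sum_{j=0}^{n/2}v_{n-2j}\,\omega_{2j}\,\dvol_{h_0},\]
where $\omega_{2j}$ is polynomial in the derivatives of $\omega_0$ of order at most $j$.
\item \textbf{Critical metrics}: A metric of $[h_0]$ is critical at fixed volume if
and only if its $v_n$ is constant.
\item \textbf{Einstein metrics}: Suppose $\Ric_{h_0}=\la(n-1)h_0$ with $\la\ne0$.
At fixed volume, $h_0$ is a local maximum if $\la<0$ or $n/2$ is odd, and a local
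minimum otherwise. If $h_0$ is not a round sphere, every nearby conformal class
contains a metric with constant $v_n$, which is a local extremum of the same kind
for any filling of that class.
\end{enumerate}
\end{theo}

For the second, let $n=4$ and $\Ric_\gamma=-3\gamma$ on $N$. The
\emph{Fuchsian-Einstein} metric $g^0=dt^2+\cosh^2(t)\gamma$ on $\mathbb R\times N$
is AHE, with $x=2e^{-|t|}$ and boundary metric $(\gamma,\gamma)$. Let
$L_\gamma=\nabla^*\nabla-2\mathring R$ be the linearized Einstein operator of
$\gamma$, acting on trace-free, divergence-free tensors.

\begin{theo}\label{hess}
Let $(g^s,h_0^s)$ be a smooth family of AHE metrics through
$(g^0,(\gamma,\gamma))$. Assume that on each boundary component $v_4(h_0^s)$ is
constant and the volume is independent of $s$. Put $V(s)=\rvol(g^s;h_0^s)$.
\begin{enumerate}\setcounter{enumi}{8}
\item \textbf{Positivity of the Hessian}: One has $V'(0)=0$. If $\delta\dot h_0=0$,
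then $\Tr\dot h_0=0$. If in addition $\dot h_0$ lies in the spectral subspace
$L_\gamma>2$, then
\[
V''(0)\ \ge\ \frac{3-4\log2}{256}\,\big(L_\gamma(L_\gamma-2)\dot h_0,\dot h_0\big)
\ \ge\ c_0\|\dot h_0\|^2_{H^2},
\]
where $c_0>0$ depends only on $\gamma$.
\end{enumerate}
\end{theo}

In \cite{GMS} this is proved with the Bianchi gauge, hypergeometric functions and
estimates on the digamma function. We reach the same scalar equation by projecting
on an eigentensor. One integration by parts then reduces the positivity to $e^3>16$.
As in \cite{GMS}, the existence of $\mc S_0$ and of the fillings is a hypothesis of
Theorems \ref{lagr} and \ref{hess}. We do not revisit their construction.

\subsection{Dimension $n+1$ even}
For $n$ odd one has $k=0$ and $\Tr h_n=0$, and $x^nh_n$ is the first odd term of
$h_x$. The proofs of Lemmas \ref{local} and \ref{global} then give (2) with $F_n=0$,
which is the formula of Anderson \cite{An} and Albin \cite{Al}.

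\section{Poincar\'e-Einstein ends}\label{secends}

We use the conventions $\delta=-\dv$ and $\Delta\ge0$, and $[x^n]$ denotes the
coefficient of $x^n(\log x)^0$. Remainders keep their order under $x\pl_x$ and
under derivatives along $N$. A family $(g^s,h_0^s)$ is called $C^1$, or smooth, in
the sense of \cite[\S5.2]{GMS}. That is, after pull-back by diffeomorphisms, all
the $g^s$ have the form \eqref{end} for the same $x$, and the metrics, their
expansions and the remainders have that regularity in $s$.

A tensor is \emph{formally determined by $h_0$, of order $m$}, if it is a universal
linear combination of contractions of $h_0$, its curvature and the covariant
derivatives of the curvature, with $m$ derivatives of $h_0$ in each term. We recall
the formal theory from \cite[Ch.~3 and Th.~4.8]{FG}; see also \cite[\S2]{GH}.

\begin{prop}[\textbf{Fefferman--Graham}]\label{FG}
Let $g$ have the form \eqref{end}.
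\begin{enumerate}
\item[(a)] One has $|\Ric_g+ng|_g=o(x^n)$ if and only if $h_{2j}$ for $0<2j<n$,
$k$ and $\Tr h_n$ are equal to certain formally determined tensors $h_{2j}(h_0)$,
$k(h_0)$ and $T_n(h_0)$, of orders $2j$, $n$ and $n$. The tensor $k$ is trace-free
and divergence-free, and it vanishes if $n=2$.
\item[(b)] In that case, for a formally determined $1$-form $D_n$,
\[\Ric_g(x\pl_x,\cdot)|_{TN}=-\tfrac n2x^n(\delta h_n-D_n)+o(x^n).\]
\item[(c)] The map $g\mapsto(h_0,h_n)$ is a bijection from the Poincar\'e-Einstein
ends onto the pairs satisfying $\Tr h_n=T_n$ and $\delta h_n=D_n$.
\end{enumerate}
\end{prop}

Part (b) is the expansion of the Codazzi equation, and it is the definition of $D_n$.

We call $g$ an \emph{approximate end} if it satisfies (a). The trace-free part of
$h_n$ is then arbitrary, so every metric $h_0$ has an approximate end. A
\emph{deformation} of $g$ is a tensor $\dot g=x^{-2}\dot h_x$, with $\dot h_x$
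expanded as in \eqref{end}, which solves the linearized Einstein equation modulo
$o(x^n)$. Part (a) is proved by an algebraic recursion on the coefficients, so it
also holds to first order in a parameter. Hence, for a deformation, $\dot h_{2j}$
with $2j<n$, $\dot k$ and $\dot v_n$ are the derivatives of $h_{2j}(h_0)$, $k(h_0)$
and $v_n(h_0)$ in the direction $\dot h_0$. Every $\dot h_0$ comes from a deformation.

\section{Variations of the renormalized volume}\label{secvar}

Let $g$ be an approximate end. Put $r=-\log x$, so that $g=dr^2+g_r$ with
$g_r=x^{-2}h_x$, and write a prime for $\pl_r$. Set
\[
\mu=\dvol_{g_r},\qquad S=\tfrac12g_r',\qquad H=\Tr_{g_r}S,\qquad \pi=S-Hg_r .
\]
Then $\mu'=H\mu$ and $\mu''=(H'+H^2)\mu$. Since $k$ is trace-free, the expansion of
$\mu=x^{-n}v(x)\dvol_{h_0}$ has no logarithm modulo $o(1)$. With $\FP=[x^0]$, it
follows that
\begin{equation}\label{FP}
\FP\mu=v_n\dvol_{h_0},\qquad \FP\mu'=\FP\mu''=0 .
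\end{equation}
The constraint equations of the level sets of $r$ are
$\Ric_g(\pl_r,\pl_r)=-H'-|S|^2$ and $\Ric_g(\pl_r,\cdot)|_{TN}=-\delta_{g_r}\pi$.
As $\cjg\pi,S\cjd=|S|^2-H^2$, Proposition \ref{FG} turns them into
\begin{equation}\label{constr}
\cjg\pi,S\cjd\mu=n\mu-\mu''+o(1),\qquad
\delta_{g_r}\pi=-\tfrac n2x^n(\delta h_n-D_n)+o(x^n).
\end{equation}
For a deformation $\dot g$, define
\[
\theta(\dot g)=\frac1{2n}\FP\int_N\cjg\pi,\dot g\cjd_{g_r}\,\mu .
\]

\subsection{The tensor $G_n$}

\begin{lem}\label{local}
There is a symmetric tensor $F_n$, formally determined by $h_0$ and of order $n$,
such that $\theta(\dot g)=-\frac14(h_n+F_n,\dot h_0)$ for every deformation of every
approximate end.
\end{lem}

\begin{proof}
We have $\pi=(1-n)g_r-\frac12x^{-2}Q$, where
$Q=x\pl_xh_x-\Tr_{h_x}(x\pl_xh_x)h_x$. Also $\cjg g_r,\dot g\cjd\mu=2\dot\mu$. With
$\mc A=\int_Nv_n\dvol_{h_0}$, this gives
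\begin{equation}\label{theta}
\theta(\dot g)=-\frac{n-1}n\,\dot{\mc A}
-\frac1{4n}[x^n]\int_N\cjg Q,\dot h_x\cjd_{h_x}\dvol_{h_x}.
\end{equation}
Since $Q=O(x^2)$, the tensor $\dot h_n$ does not contribute to the last integral,
and $h_n$ contributes only $n(h_n-T_nh_0,\dot h_0)$. All the other terms of
\eqref{theta} are integrals of universal expressions in $h_0$ and $\dot h_0$, linear
in $\dot h_0$, with $n$ derivatives in total. Integrating by parts to remove the
derivatives from $\dot h_0$ defines $F_n$.
\end{proof}

\subsection{Lie derivatives}

\begin{lem}\label{gauge}
On every approximate end, $G_n=-\frac14(h_n+F_n)$ satisfies
\[\Tr G_n=\tfrac12v_n,\qquad \delta G_n=-\tfrac14(\delta h_n-D_n).\]
\end{lem}

\begin{proof}
Given a function $\omega$ and a vector field $X$ on $N$, put
\begin{equation}\label{Y}
Y=\omega\pl_r+Z,\qquad Z=X+\int_0^x\xi\,\nabla^{h_\xi}\omega\,d\xi .
\end{equation}
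Since $Z'=-\nabla^{g_r}\omega$, the tensor $\Lie_Yg$ has no $dr$ component. Thus
\[\Lie_Yg=2\omega S+\Lie_Zg_r ,\]
where the last Lie derivative is taken on $N$ at fixed $r$. This tensor has an
expansion of the required form, with $\dot h_0=2\omega h_0+\Lie_Xh_0$. It is a
deformation, because $Y$ is tangent to $\{x=0\}$ and so
$|\Lie_Y(\Ric_g+ng)|_g=o(x^n)$. Integrating by parts on $N$, and using
\eqref{constr} and \eqref{FP}, we find
\begin{align*}
\theta(\Lie_Yg)&=\frac1n\FP\int_N\big(\omega\cjg\pi,S\cjd+(\delta_{g_r}\pi)(Z)\big)\mu\\
&=\int_N\big(\omega v_n-\tfrac12(\delta h_n-D_n)(X)\big)\dvol_{h_0}.
\end{align*}
By Lemma \ref{local}, the same number equals
$\int_N(2\omega\Tr G_n+2(\delta G_n)(X))\dvol_{h_0}$. Since $\omega$ and $X$ are
arbitrary, the lemma follows.
\end{proof}

\subsection{Einstein fillings}

\begin{lem}\label{global}
For a $C^1$ family of AHE metrics, $\pl_s\rvol(g^s;h_0^s)|_{s=0}=\theta(\dot g)$.
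\end{lem}

\begin{proof}
The scalar curvature does not vary, so \cite[Th.~1.174]{Be} gives
\[n\Tr_g\dot g=\dv(d\Tr_g\dot g-\dv\dot g).\]
Near the boundary $\dot g(\pl_r,\cdot)=0$. Hence
$(\dv\dot g)(\pl_r)=-\cjg S,\dot g\cjd$ and $(\Tr_g\dot g)'=2\dot H$. Differentiating
$\mu'=H\mu$ in $s$ gives $2\dot\mu'=(2\dot H+H\Tr_g\dot g)\mu$. By the divergence
theorem,
\[
2n\,\pl_s\Vol_{g^s}\{x>\eps\}\big|_{s=0}
=\int_{x=\eps}\big(2\dot H+\cjg S,\dot g\cjd\big)\mu
=\int_{x=\eps}\big(2\dot\mu'+\cjg\pi,\dot g\cjd\mu\big).
\]
Take finite parts. That of $\dot\mu'$ is zero, since \eqref{FP} holds for all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $h_0$ has an approximate end, so Lemma \ref{gauge} gives \eqref{Fn}. It also
gives (1), because $\delta h_n=D_n$ on a Poincar\'e-Einstein end. Lemmas \ref{local}
and \ref{global} give (2).
\end{proof}

\section{Cotangent vectors to conformal structures and reciprocity}

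\begin{proof}[Proof of Theorem \ref{lagr}]
On $\mc S_0$ the function $v_n$ is locally constant on $N$. By \eqref{Fn}, the
constraints $\Tr h_n=T_n$ and $\delta h_n=D_n$ then hold exactly when
\[q=-\tfrac14(h_n+F_n)-\tfrac{v_n}{2n}h_0\]
is trace-free and divergence-free, and in that case $q=G_n^\circ$. Together with
Proposition \ref{FG}(c), this proves (3).

Near a point of $\mc S_0$ where $v_n\ne0$, condition \eqref{slice} forces the volume
to be $1$. So $\int_Nv_n\Tr\dot h_0\,\dvol_{h_0}=0$ for every $\dot h_0$ tangent to
$\mc S_0$. By Theorem \ref{main}, the function $V(h_0)=\rvol(\Phi(h_0);h_0)$
therefore satisfies
\begin{equation}\label{dV}
dV(\dot h_0)=(G_n^\circ,\dot h_0).
\end{equation}
Thus the section $h_0\mapsto(h_0,G_n^\circ)$ pulls the Liouville form back to $dV$,
and the symplectic form back to $0$. This proves (4).

A variation of $h_0^\mp$ does not change the $L^2$ product on $N_\pm$. By \eqref{dV},
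both $(dG_n^{\circ+}(\dot h_0^-),\dot h_0^+)$ and
$(dG_n^{\circ-}(\dot h_0^+),\dot h_0^-)$ are the mixed second derivative of $V$. This
proves (5).
\end{proof}

In \cite{GMS}, where the volumes of $N_\pm$ are fixed, the maps in (5) contain an
additional constant multiple of $h_0^\pm$. It pairs to zero with $T\mc S_0^\pm$, so
the two statements agree.

\section{The renormalized volume in one conformal class}

\begin{proof}[Proof of Theorem \ref{conf}]
The defining function of $e^{2\omega_0}h_0$ is $e^\omega x$, where
\[2\pl_x\omega=-x\big((\pl_x\omega)^2+|d_N\omega|^2_{h_x}\big),\qquad\omega|_{x=0}=\omega_0.\]
Hence $\omega=\sum_{j\le n/2}\omega_{2j}x^{2j}+o(x^n)$. By induction, $\omega_{2j}$
for $j\geq1$ is a polynomial in the derivatives of $\omega_0$ of order at most $j$,
with no constant or linear term. The two renormalized volumes differ by the value
at $z=0$ of
\[z\int_Mx^z\,\frac{e^{z\omega}-1}{z}\,\dvol_g .\]
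The integral has at most a simple pole there, with residue
$[x^n]\int_N\omega v\,\dvol_{h_0}$. This is (6). Its linear part is
$\int_N\omega_0v_n\dvol_{h_0}$, which gives (7).

For (8), let now $\omega\in C^\infty(N)$ and let $h$ be any metric. The field
\eqref{Y} with $X=0$ changes $\mu$ by $\omega\mu'+\Lie_Z\mu$. Taking finite parts
gives the formula of \cite{ISTY,Gr2}:
\begin{equation}\label{lin}
\pl_s(v_n\dvol)(e^{2s\omega}h)\big|_{s=0}=\dv_h(B_hd\omega)\dvol_h,\qquad
B_h=[x^n]\Big(v(x)\int_0^x\xi\,h_\xi^{-1}d\xi\Big).
\end{equation}
The Einstein metric $h_0$ has the end $h_x=(1-\la x^2/4)^2h_0$, so
\[
B_{h_0}=b\,h_0^{-1},\qquad v_n(h_0)=-\la b,\qquad
b=\frac12\binom{n-1}{n/2-1}\Big(-\frac\la4\Big)^{n/2-1}.
\]
The conformal linearization of $v_n$ at $h_0$ is therefore $-b(\Delta-n\la)$.

Suppose first that $h_0$ is not a round sphere. By the Lichnerowicz--Obata theorem
\cite{Ob}, the operator $\Delta-n\la$ is invertible, and positive on functions of
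mean zero. The operator $\omega\mapsto v_n(e^{2\omega}h)$ has order two, since by
\eqref{lin} all its linearizations do. The implicit function theorem in H\"older
spaces thus solves $v_n(e^{2\omega}h)=-\la b$ for $h$ near $h_0$. The solution is
small in $C^{n+2,\alpha}$, and smooth by elliptic regularity.

Now let $h$ be any metric near $h_0$ with $v_n(h)=-\la b$, for example $h_0$ itself.
Let $\omega$ be small, with $\Vol(e^{2\omega}h)=\Vol(h)$. For a filling $g$ of $[h]$,
put $h^s=e^{2s\omega}h$ and $W(s)=\rvol(g;h^s)+\frac{\la b}n\Vol(h^s)$. Then
$W'(0)=0$, and by \eqref{lin}
\[
W''(s)=-\int_N\big(B_{h^s}(d\omega,d\omega)-n\la b\,\omega^2\big)\dvol_{h^s}
=-b\big((\Delta-n\la)\omega,\omega\big)+o(1)\|\omega\|_{H^1}^2 .
\]
Here $o(1)$ tends to $0$ as $(h,\omega)\to(h_0,0)$ in $C^n$, uniformly for
$s\in[0,1]$. The volume condition gives $\int_N\omega\,\dvol_{h_0}=o(1)\|\omega\|_{L^2}$.
Hence $W''$, and with it $W(1)-W(0)$, has the sign of $-b$. This is the assertion.

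On the round sphere, $\rvol(g;\cdot)$ is constant along the flows of conformal
Killing fields. Indeed, if $\Lie_Xh=2fh$, then
$\int_Nfv_n\dvol_h=(G_n,\Lie_Xh)=0$ by (1). At $h_0$ these functions $f$ fill the
kernel of $\Delta-n\la$. By the finite-dimensional implicit function theorem, we can
pull back $e^{2\omega}h_0$ by a conformal map near the identity so that $\omega$
becomes orthogonal to this kernel. The same estimate then applies.
\end{proof}

\section{The Hessian at a Fuchsian-Einstein metric}

In this section $n=4$ and we prove Theorem \ref{hess}.

\subsection{The tensor $G_4$}
Write $h_x=h_0(1+x^2A_2+x^4\log x\,K+x^4A_4+\dots)$ and $\kappa=h_0^{-1}\dot h_0$.
We use the standard formulas (see \cite{Gr2} and \cite[\S3]{GH})
\[
\Tr A_2=-\tfrac16\Scal,\qquad v_4=\tfrac18\big((\Tr A_2)^2-\Tr A_2^2\big),\qquad
\dot{\mc A}=\tfrac14(k,\dot h_0).
\]
We have $v=1+\frac12x^2\Tr A_2+o(x^2)$ and
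\begin{align*}
h_x^{-1}x\pl_xh_x&=2x^2A_2+4Kx^4\log x+x^4(4A_4-2A_2^2+K)+o(x^4),\\
h_x^{-1}\dot h_x&=\kappa+x^2(\dot A_2+[\kappa,A_2])+o(x^2).
\end{align*}
Therefore, for some scalar function $f$ independent of $\dot h_0$,
\[
[x^4]\big(\cjg Q,\dot h_x\cjd v\big)
=\Tr\big(\kappa(4A_4-2A_2^2+K+(\Tr A_2)A_2+f)\big)-8\dot v_4 .
\]
Since $\int_N\dot v_4\dvol_{h_0}=\dot{\mc A}-\frac12(v_4h_0,\dot h_0)$, formula
\eqref{theta} gives, as in \cite{GMS},
\begin{equation}\label{G4}
-16\,G_4^\circ=\big(4A_4-2A_2^2+(\Tr A_2)A_2+2K\big)^\circ .
\end{equation}

For $g^0$ we have $h_x=(1+x^2/4)^2\gamma$. So $A_2=\frac12$ and $G_4^\circ=0$, and
\eqref{G4} yields $\dot G_4^\circ=-\frac18(2\dot A_4+\dot K)^\circ$. The volumes are
fixed, so \eqref{dV} holds along the family. Hence
\begin{equation}\label{V2}
V'(0)=0,\qquad V''(0)=(\dot G_4^\circ,\dot h_0).
\end{equation}
If $\delta\dot h_0=0$, the variation formula for the scalar curvature gives
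\[\dot v_4=\tfrac38\Tr\dot A_2=-\tfrac1{16}(\Delta+3)\Tr\dot h_0 .\]
This function is locally constant, so $\Tr\dot h_0$ is locally constant too. It
vanishes because the volumes are fixed.

\subsection{Reduction to a scalar equation}
Let $\phi$ be trace-free and divergence-free on $(N,\gamma)$, with
$L_\gamma\phi=\la\phi$ and $\la>2$. Set
\[u(t)=\cosh^{-2}(t)\,\big(\dot g|_{\{t\}\times N},\phi\big).\]
Adding a Lie derivative of $g^0$ to $\dot g$ does not change $u$, because it changes
$\dot g|_{\{t\}\times N}$ by a tensor of the form $f\gamma+\Lie_X\gamma$. By
integrating in $t$, we can choose this Lie derivative so that $\dot g$ becomes
$\cosh^2(t)\kappa_t$, with $\kappa_t$ a tensor on $N$.

For a metric $dt^2+g_t$ with shape operator $W=\frac12g_t^{-1}\pl_tg_t$, the
tangential Einstein equation is $\pl_tW+(\Tr W)W=g_t^{-1}\Ric_{g_t}+4$. By
\cite[Th.~1.174]{Be}, its linearization is
\[\pl_t^2\kappa_t+4\tanh(t)\,\pl_t\kappa_t=\cosh^{-2}(t)L_\gamma\kappa_t\]
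modulo tensors of the form $f\gamma+\Lie_X\gamma$. Pair it with $\phi$, and put
$y=\tanh t$ and $m=\la-2$. The resulting equation and its $y$-derivative are
\begin{equation}\label{ode}
(1-y^2)u_{yy}+2yu_y=\la u,\qquad (1-y^2)u_{yyy}=m\,u_y .
\end{equation}

Return to the original gauge. On each end $\cosh^2t=x^{-2}(1+x^2/4)^2$, and so
\[u=u_0+ax^2+(b+c\log x)x^4+o(x^4),\]
with $u_0=(\dot h_0,\phi)$, $a=(\dot A_2,\phi)$,
$b=(\dot A_4-\frac12\dot A_2,\phi)$ and $c=(\dot K,\phi)$. In particular
\[\Gamma:=(\dot G_4^\circ,\phi)=-\tfrac18(a+2b+c).\]
We use superscripts $\pm$ for the values of $u_0$ and $\Gamma$ on the two ends.

\subsection{An energy identity}

\begin{lem}\label{energy}
Every solution of \eqref{ode} with such expansions satisfies
\[
\sum_\pm\Gamma^\pm u_0^\pm\ \ge\
\frac{\la m}{64}\Big(\frac34-\log2\Big)\sum_\pm(u_0^\pm)^2 .
\]
\end{lem}

\begin{proof}
The reflection $t\mapsto-t$ exchanges the ends, so even and odd solutions are
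orthogonal for both quadratic forms. We may therefore take $u$ even or odd, and
consider only the end $t\to+\infty$. There $\pl_y=-x^{-2}(1+x^2/4)^2x\pl_x$, so
\begin{align*}
u_y&=-2a-x^2(a+4b+c+4c\log x)+o(x^2),\\
u_{yy}&=2a+8b+6c+8c\log x+o(1).
\end{align*}
Letting $y\to1$ in \eqref{ode} gives $a=-\la u_0/4$ and $c=-\la mu_0/16$.

Put $p=2u_y/\la$. Then $(1-y^2)p_{yy}=mp$ and $p(1)=u_0$, and parity gives
$p(0)p_y(0)=0$. Since $\log x=\log2-t$, the expansion of $u_{yy}$ reads
\begin{equation}\label{py}
p_y=-\tfrac{64}\la\Gamma+u_0+mu_0\big(t-\log2-\tfrac14\big)+o(1).
\end{equation}
Let $q=p-u_0y$, which is $O(x^2\log x)$. We have
\[(u_0y-q)\,p_{yy}=m\,\frac{u_0^2y^2-q^2}{1-y^2}.\]
Integrate from $0$ to $y$, by parts on the left, and use
$\int_0^y\eta^2(1-\eta^2)^{-1}d\eta=t-y$. As $y\to1$, we obtain
\[
u_0p_y=u_0^2+mu_0^2(t-1)-E+o(1),\qquad
E=\int_0^1\Big(q_y^2+\frac{mq^2}{1-y^2}\Big)dy\ \ge0 .
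\]
Comparison with \eqref{py} gives
$\frac{64}\la\Gamma u_0=m(\frac34-\log2)u_0^2+E$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{hess}]
Expand the two components of $\dot h_0$ in an orthonormal basis of eigentensors of
$L_\gamma$. Only eigenvalues $\la>2$ occur. By \eqref{V2}, $V''(0)$ is the sum of the
corresponding numbers $\sum_\pm\Gamma^\pm u_0^\pm$, so Lemma \ref{energy} gives the
first inequality. Its constant is positive because $e^3>16$. The spectrum of
$L_\gamma$ is discrete, so $\la(\la-2)/(1+\la^2)$ has a positive lower bound on the
eigenvalues $\la>2$. The elliptic estimate for $L_\gamma$ then gives the second
inequality.
\end{proof}

\end{document}
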